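\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\Gr}{\mathrm{Gr}^{\mathrm{ad}}}
\newcommand{\hM}{\widehat{M}}
\begin{document}
\title[The hull of an ideal of the Weyl algebra]
{The hull of an ideal of the Weyl algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Berest and Wilson that the
ideal classes of the first Weyl algebra are parametrized by the
Calogero-Moser spaces, and that these spaces are the orbits of the
automorphism group. The main step is an explicit formula for a vector
space containing a given ideal with finite codimension; the
Calogero-Moser matrices act on the quotient. Transitivity comes from an
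observation about eigenvectors. We also show that our bijection is the
original one, defined by way of the adelic Grassmannian, and deduce
Berest and Wilson's description of the bispectral involution.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

The purpose of this paper is to classify the right ideals of the Weyl
algebra by an argument close to the one that works for $\C[x,y]$. In the
commutative case, a non-zero ideal $M$ has finite codimension in its
reflexive hull $M^{**} \cong \C[x,y]$. The isomorphism class of $M$ is
recorded by the two commuting matrices by which $x$ and $y$ act on
$M^{**}/M$.

Now let $A = \C\langle x,y\rangle/(xy-yx-1)$ be the Weyl algebra, and
let $\mathcal{R}$ be the set of its non-zero right ideals, taken up to
isomorphism of modules. These ideals are all reflexive, so the double
dual gives nothing. Nevertheless, they too are classified by pairs of
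matrices. For $n \geq 0$, let $\mathcal{C}_n$ be the set of conjugacy
classes of pairs $(X,Y)$ of complex $n \times n$ matrices such that
\begin{equation}
\label{cm}
[X,Y] = \I + vw
\end{equation}
for some column $v$ and row $w$, and put
$\mathcal{C} = \bigsqcup \mathcal{C}_n$. Wilson \cite{W2} defined a map
$\beta$ from $\mathcal{C}$ to the adelic Grassmannian $\Gr$, and
Cannings and Holland \cite{CH} defined a map
$\alpha : \Gr \to \mathcal{R}$. We recall both in Section~\ref{grass}.
The following three theorems are the main results of Berest and
Wilson's paper \cite{BW1}.

\begin{theorem}
\label{th1}
The composite $\omega = \alpha\beta$ is a bijection from $\mathcal{C}$
to $\mathcal{R}$.
\end{theorem}

The group $G = \operatorname{Aut} A$ acts on $\mathcal{R}$ by
$I \mapsto \sigma(I)$, and hence, through $\omega$, on $\mathcal{C}$.
By Dixmier's theorem \cite{D}, $G$ is generated by the automorphisms
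$$
\Phi_p : (x,y) \mapsto (x - p'(y),\, y)\ , \qquad
\Psi_q : (x,y) \mapsto (x,\, y + q'(x))\ ,
$$
where $p$ and $q$ are polynomials.

\begin{theorem}
\label{th2}
Each $\mathcal{C}_n$ is stable under $G$, and
\begin{equation}
\label{act}
\Phi_p(X,Y) = (X + p'(Y),\, Y)\ , \qquad
\Psi_q(X,Y) = (X,\, Y - q'(X))\ .
\end{equation}
\end{theorem}

\begin{theorem}
\label{th3}
Each $\mathcal{C}_n$ is a single $G$-orbit.
\end{theorem}

In \cite{BW1} the hardest step towards these results is the next
theorem, whose terms are explained in Section~\ref{bisp}. Here it will
be a corollary.

\begin{theorem}
\label{th4}
The anti-automorphism $b$ of $A$ that exchanges $x$ and $y$ induces
the bispectral involution of $\Gr$.
\end{theorem}

Several proofs of the classification are known. The original one rests
on the bijectivity of $\alpha$ and $\beta$, proved in \cite{CH} and
\cite{W2}, and on a calculation with pseudo-differential operators.
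Those in \cite{BW2} and in Van den Bergh's appendix to it use sheaves on
noncommutative projective planes. The most elementary one, and the
closest to ours, is due to Berest and Chalykh \cite{BC1}; it is recast
in terms of deformed preprojective algebras in \cite{BCE} and extended
to curves in \cite{BC2}. Berest and Chalykh found the right substitute
for $M^{**}$: a cyclic module over the \emph{free} algebra that contains
$M$ with finite codimension. Equivariance is then easy, and we take over
this part of their work. The difficulty is to prove that such an
envelope exists and is unique. In \cite{BC1} this is done in the setting
of $A_\infty$-modules, by comparing two realizations of the ideal, one
in $\C(x)[y]$ and one in $\C(y)[x]$.

Our main observation is that the envelope can be written down from one
realization alone. If $M \subset \C(y)[x]$ is suitably normalized, it is
\begin{equation}
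\label{hull}
\hM = \{ D \in \C(y)[x] :
Dx^m \in M + (\text{operators of order} < m)\ \text{for some}\ m \}\ .
\end{equation}
We call $\hM$ the \emph{hull} of $M$. With this formula, existence,
uniqueness and the relation \eqref{cm} together take about a page
(Section~\ref{hulls}), and need only inspection of leading coefficients.

The second simplification concerns Theorem~\ref{th3}. The proof in
\cite{BW1} quotes Shiota's lemma, which comes from the theory of the KP
hierarchy, and an identity for symmetric functions. In
Section~\ref{trans} we prove Shiota's lemma by differentiating an
eigenvector, and the identity is not needed.

Sections~\ref{norm}--\ref{trans} give a complete proof that there is a
bijection $\mathcal{C} \to \mathcal{R}$ for which Theorems~\ref{th2}
and~\ref{th3} hold. Besides Dixmier's theorem, they use only textbook
facts. Section~\ref{grass} identifies this bijection with $\alpha\beta$.
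There we borrow only the definitions of $\alpha$ and $\beta$; their
bijectivity is a consequence. Section~\ref{bisp} proves
Theorem~\ref{th4}.

\section{Normalized ideals}
\label{norm}

Let $S = \C(y)[x]$ be the ring of operators $\sum f_i(y) x^i$ with
rational coefficients, where $xf = fx + f'$. It is the localization of
the Noetherian domain $A$, on either side, at the non-zero polynomials
in $y$. By the division algorithm, its right ideals are principal. We
write $S_{<m}$ for the operators of order (degree in $x$) less than $m$.
Let $R_-$ be the space of rational functions that vanish at infinity,
and let $N = \bigoplus_{i \geq 0} R_- x^i$.

For a subspace $U \subset S$, let $J_m(U) \subset \C(y)$ be the set of
coefficients of $x^m$ in the elements of $U$ of order at most $m$.
Induction on the order shows that
\begin{gather}
\label{dim}
\dim U/U' = \sum_{m \geq 0} \dim J_m(U)/J_m(U')
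\quad \text{if}\ U' \subset U\ ; \\
\label{split}
S = U \oplus N \quad \text{if}\ J_m(U) = \C[y]\ \text{for all}\ m \geq 0\ .
\end{gather}
If $M$ is a right $A$-submodule of $S$, the $J_m(M)$ form an increasing
chain of $\C[y]$-modules. We call $M$ a \emph{normalized ideal} if
$J_0(M) \neq 0$ and $J_m(M) = \C[y]$ for all large $m$. The next lemma
is well known (cf.\ \cite{BW2}).

\begin{lemma}
\label{normlem}
The normalized ideals form a system of representatives for
$\mathcal{R}$.
\end{lemma}
\begin{proof}
Let $M$ be normalized, with $J_{m_0}(M) = \C[y]$. For each $m \leq m_0$
choose an element of $M$ of order $m$ whose leading coefficient
generates $J_m(M)$. These elements generate $M$, so left multiplication
by a common denominator embeds $M$ in $A$.

Conversely, let $I \neq 0$ be a right ideal. Write $IS = DS$ and put
$M = D^{-1}I \subset S$. Then $1 \in MS$; clearing denominators on the
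right, we find $J_0(M) \neq 0$. As $M$ is finitely generated,
$M \subset \pi^{-1}A$ for some $\pi \in \C[y]$. Thus the chain $J_m(M)$
lies in $\pi^{-1}\C[y]$, and becomes stationary at $h\C[y]$, say. The
module $h^{-1}M \cong I$ is normalized.

Finally, an isomorphism between two submodules of $S$ with $J_0 \neq 0$
localizes to an automorphism of the right $S$-module $S$. It is
therefore left multiplication by a unit of $S$, that is, by a non-zero
$h \in \C(y)$. If both submodules are normalized, then $h\C[y] = \C[y]$,
so $h$ is constant.
\end{proof}

\section{The ideals $M(X,Y)$}
\label{mxy}

Let $F = \C\langle x,y\rangle$ be the free algebra and let
$r = xy - yx - 1$. Given a solution of \eqref{cm}, we regard $\C^n$ as a
space of rows, and make $\C^n \oplus S$ into a right $F$-module by
\begin{equation}
\label{mod}
(u,D)\,x = \bigl(uX,\ Dx + u(y-Y)^{-1}v\bigr)\ , \qquad
(u,D)\,y = (uY,\ Dy)\ .
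\end{equation}
Put $e = (w,1)$. From \eqref{cm} and \eqref{mod} we get
\begin{equation}
\label{rk}
(u,D)\,r = \bigl(uvw,\ u(y-Y)(y-Y)^{-1}v\bigr) = (uv)\,e\ .
\end{equation}
Let $L \subset S$ be the projection of the cyclic submodule $eF$, and
define
$$
M(X,Y) = \{ D \in S : (0,D) \in eF \}\ .
$$
This is a right $A$-submodule of $S$. It depends only on the point of
$\mathcal{C}_n$. Indeed, since $\operatorname{tr} vw = -n$, the data
$(X,Y,v,w)$ are determined by that point up to a change of basis in
$\C^n$.

\begin{lemma}
\label{Llem}
{\rm (i)} The annihilator of $e$ is
$K = \sum_{a \in F} \bigl(ar - w\,a(X,Y)\,v\bigr) F$.

{\rm (ii)} The projection $eF \to L$ is bijective, and $J_m(L) = \C[y]$
for all $m$.

{\rm (iii)} The projection $eF \to \C^n$ is surjective, and $M(X,Y)$ is
normalized.
\end{lemma}
\begin{proof}
By \eqref{rk}, $eK = 0$. Modulo $K$, interchanging two adjacent letters
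of a word changes it by a combination of shorter words. Hence the
$x^iy^j$ span $F/K$. The second component of $ex^iy^j$ has leading term
$y^jx^i$, so these components are linearly independent. This proves (i)
and (ii). On the cokernel of $eF \to \C^n$ we have $[X,Y] = \I$; taking
the trace, we see that the cokernel is zero. Thus $\dim L/M(X,Y) = n$,
and \eqref{dim} shows that $M(X,Y)$ is normalized.
\end{proof}

By the Lemma, $eF = \{(\bar D, D) : D \in L\}$ for a linear surjection
$D \mapsto \bar D$ from $L$ to $\C^n$ with kernel $M(X,Y)$. If we
identify $eF$ with $L$, then $y$ acts by right multiplication, while $x$
acts by
\begin{equation}
\label{circ}
D \circ x = Dx + \bar D\,(y-Y)^{-1}v \ \in\ Dx + R_-\ .
\end{equation}

The module $F/K$, and its use in the next proof, come from \cite{BC1}
(see also \cite{BCE}).

\begin{proposition}
\label{equiv}
Let $\sigma$ be an automorphism of $F$ that fixes $r$, and let $(X',Y')$
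be the result of substituting $(X,Y)$ in
$(\sigma^{-1}(x), \sigma^{-1}(y))$. Then the automorphism of $A$ induced
by $\sigma$ takes the class of $M(X,Y)$ to that of $M(X',Y')$.
\end{proposition}
\begin{proof}
By Lemma~\ref{Llem}(i), $M(X,Y) \cong H/K$, where
$H = \{a \in F : w\,a(X,Y) = 0\}$. We have $\sigma(a)(X',Y') = a(X,Y)$
for all $a \in F$. Hence $(X',Y')$ satisfies \eqref{cm} with the same
$v$ and $w$, and the right ideals attached to it are $\sigma(H)$ and
$\sigma(K)$. So $\sigma$ induces a linear bijection
$s : M(X,Y) \to M(X',Y')$ with $s(Da) = s(D)\sigma(a)$. For a right
ideal $I \cong M(X,Y)$, the bijection $I \to \sigma(I)$ has the same
property. Therefore $\sigma(I) \cong M(X',Y')$.
\end{proof}

The formulae for $\Phi_p$ and $\Psi_q$ define automorphisms of $F$ that
fix $r$. For these, the passage from $(X,Y)$ to $(X',Y')$ is given by
\eqref{act}.

\section{The hull}
\label{hulls}

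Let $M$ be a normalized ideal, and put $P_m = M + S_{<m}$. Clearly
$$
P_m \subset P_{m+1}\ , \qquad P_m\,x \subset P_{m+1}\ , \qquad
P_m\,y \subset P_m\ .
$$
Thus if the condition $Dx^m \in P_m$ in \eqref{hull} holds for one $m$,
it holds for all larger $m$. In particular, $\hM$ is a vector space
containing $M$.

\begin{lemma}
\label{hlem}
{\rm (i)} $1 \in \hM$ and $\hM y \subset \hM$.

{\rm (ii)} $\hM \cap N = 0$ and $\dim \hM/M < \infty$.

{\rm (iii)} For each $D \in \hM$ there is a unique $f(D) \in R_-$ such
that $Dx + f(D) \in \hM$.
\end{lemma}
\begin{proof}
Let $D \in \hM$, and take $m$ large. Since $J_m(M) = \C[y]$, we have
$\C[y]\,x^m \subset P_m$, so $1 \in \hM$. Also
$Dyx^m = Dx^my - mDx^{m-1} \in P_m$. This proves (i).

If $D \neq 0$, then $Dx^m$ has order at least $m$, and differs from an
element of $M$ by terms of order less than $m$. So the leading
coefficient of $D$ is a polynomial. In view of \eqref{dim}, this gives
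(ii).

Lastly, $(Dx)x^m \in P_{m+1} = P_m + R_-x^m$, so $(Dx + f)x^m \in P_m$
for some $f \in R_-$. It is unique by (ii).
\end{proof}

\begin{proposition}
\label{bij}
The map $(X,Y) \mapsto M(X,Y)$ is a bijection from $\mathcal{C}$ to the
set of normalized ideals.
\end{proposition}
\begin{proof}
Each space $L$ of Section~\ref{mxy} is a complement to $N$, by
\eqref{split}, while $\hM \cap N = 0$. So an inclusion $L \subset \hM$
is automatically an equality.

\emph{Injectivity.} Let $M = M(X,Y)$. Since $L/M$ is finite dimensional,
$L \subset P_m$ for large $m$. Applying \eqref{circ} $m$ times to
$D \in L$, we get $Dx^m \in L + S_{<m} \subset P_m$. Hence $L = \hM$,
and $D \circ x = Dx + f(D)$. Thus $M$ determines the space
$L/M \cong \C^n$ together with the operators $X$ and $Y$ on it.

\emph{Surjectivity.} Let $M$ be any normalized ideal. Identify $\hM/M$
with $\C^n$, write $\bar D$ for the class of $D \in \hM$, and put
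$w = \bar 1$. The map $f$ is linear and vanishes on $M$. So the
operators $D \mapsto D \circ x := Dx + f(D)$ and $D \mapsto Dy$ on $\hM$
induce matrices $X$ and $Y$ on $\C^n$. Now
\begin{equation}
\label{key}
(D \circ x)\,y - (Dy) \circ x - D = f(D)\,y - f(Dy)\ .
\end{equation}
The left hand side lies in $\hM$, and the right hand side in
$\C + R_-$. By Lemma~\ref{hlem}(i) and (ii), their common value is a
constant. This constant is linear in $D$ and vanishes for $D \in M$, so
it equals $\bar D v$ for some column $v$.

Reading the left hand side of \eqref{key} modulo $M$, we obtain
$[X,Y] - \I = vw$. Next write $f(D) = \bar D \mathbf{f}$, where
$\mathbf{f}$ is a column of rational functions. The right hand side of
\eqref{key} gives $(y - Y)\mathbf{f} = v$, that is,
$f(D) = \bar D (y-Y)^{-1}v$. Therefore $\{(\bar D, D) : D \in \hM\}$ is
stable under the operators \eqref{mod}. It contains $e$, hence $eF$. So
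$L = \hM$, this set is equal to $eF$, and $M(X,Y) = M$.
\end{proof}

\begin{remark}
The smallest example is $M = yA + (x - y^{-1})A$. Here
$\hM = M \oplus \C$ and $f(1) = -y^{-1}$, so that $X = Y = 0$, $w = 1$
and $v = -1$.
\end{remark}

\section{Transitivity}
\label{trans}

In this section we show that any two points of $\mathcal{C}_n$ are
related by a sequence of the transformations \eqref{act}. We may suppose
that $n > 0$. Let $(X,Y)$ satisfy \eqref{cm}.

\begin{lemma}
\label{eig}
Let $\xi$ be a non-zero row and $\eta$ a non-zero column with
$\xi X = \lambda \xi$ and $X\eta = \lambda\eta$. Then
$\xi Y^k \eta \neq 0$ for some $k \geq 0$.
\end{lemma}
\begin{proof}
Put $Z = (z - Y)^{-1}$. Then $[X,Z] = Z[X,Y]Z = Z^2 + ZvwZ$, so
$$
0 = \xi\,[X,Z]\,\eta = \xi Z^2 \eta + (\xi Z v)(w Z \eta)\ .
$$
If all the $\xi Y^k \eta$ vanish, so does $\xi Z^2 \eta$, and hence so
does one of the rational functions $\xi Z v$ and $wZ\eta$. Suppose that
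$wZ\eta = 0$. Then $w$ kills the space $\C[Y]\eta$, so $XY = YX + \I$ on
that space. By induction, $XY^k\eta = \lambda Y^k\eta + kY^{k-1}\eta$.
Thus $\C[Y]\eta$ is a non-zero space, stable under $X$ and $Y$, on which
$[X,Y] = \I$. Taking the trace gives a contradiction. If $\xi Z v = 0$,
the same argument applies to the space of rows $\xi\,\C[Y]$.
\end{proof}

We deduce Shiota's lemma (cf.\ \cite{W2}, Lemma~5.6).

\begin{lemma}
\label{shiota}
Some matrix in the affine space $X + \C[Y]$ has $n$ distinct
eigenvalues.
\end{lemma}
\begin{proof}
We are free to replace $X$ by any point of this space. Choose one with
as many distinct eigenvalues as possible. Near it no eigenvalue can
split, so the eigenvalues have constant multiplicities. They are
holomorphic functions there, each being a simple root of a derivative of
the characteristic polynomial. Suppose that one of them, $\lambda$, is
multiple. Move $X$ within this neighbourhood so as to maximize the rank
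of $X - \lambda(X)$. Then the rank is constant near $X$, so the
$\lambda$-eigenspaces form a holomorphic vector bundle.

Choose $\xi \neq 0$ with $\xi X = \lambda\xi$. The hyperplane of columns
killed by $\xi$ is stable under $X$. Since $\lambda$ is multiple, it
contains a $\lambda$-eigenvector $\eta$. For any $k$, we can extend
$\eta$ to a holomorphic solution of
$(X + tY^k)\,\eta(t) = \lambda(t)\,\eta(t)$ for small $t$.
Differentiating at $t = 0$ and multiplying by $\xi$, we get
$\xi Y^k \eta = \lambda'(0)\,\xi\eta = 0$. This contradicts
Lemma~\ref{eig}.
\end{proof}

\begin{proposition}
\label{transprop}
The transformations \eqref{act} generate a group that is transitive on
$\mathcal{C}_n$.
\end{proposition}
\begin{proof}
By Lemma~\ref{shiota}, applied to $(Y,-X)$, every orbit contains a pair
in which $Y$ is diagonal with distinct entries. We can then add any
matrix $\operatorname{diag}(d_1, \ldots, d_n)$ to $X$. The coefficients
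of the characteristic polynomial of the sum are algebraically
independent polynomials in the $d_i$, because their terms of top degree
are, up to sign, the elementary symmetric functions. So the
characteristic polynomials obtained in this way include a dense Zariski
open set of the monic polynomials of degree $n$. (This is a weak form of
a theorem of Friedland \cite{F}.)

It follows that any two orbits contain pairs $(X,Y_1)$ and $(X,Y_2)$
with the same diagonal matrix $X$, having distinct entries. For each
pair, the diagonal of \eqref{cm} reads $v_iw_i = -1$. After conjugating
by a diagonal matrix, we may therefore assume that $v_i = 1$ and
$w_i = -1$ for all $i$, which is the usual Calogero-Moser normal form.
Then $Y_1 - Y_2$ commutes with $X$, so it is a polynomial in $X$. Hence
the two orbits coincide.
\end{proof}

\section{The adelic Grassmannian and the proof of Theorems
\ref{th1}--\ref{th3}}
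\label{grass}

It remains to show that $M(X,Y)$ represents $\alpha\beta(X,Y)$. From now
on we write $y = z$ and $x = \partial = d/dz$, and $D.g$ denotes the
result of applying $D \in S$ to a function $g$. An operator that
preserves $\C[z]$ belongs to $A$, as one sees by applying it to
$1, z, z^2, \ldots$ in turn. If $T$ is a torsion $\C[z]$-module,
$T_\lambda$ denotes its $(z-\lambda)$-primary component.

We first recall the definitions (see \cite{BW1}, Sections 5, 6 and 10).
For a non-zero polynomial $\rho$, put $E = \rho^{-1}\C[z]/\rho\,\C[z]$.
A subspace $W \subset \C(z)$ belongs to $\Gr$ if, for some $\rho$, we
have $\rho\,\C[z] \subset W \subset \rho^{-1}\C[z]$, and $W/\rho\,\C[z]$
is a direct sum of subspaces of the $E_\lambda$, of dimensions
$\frac{1}{2}\dim E_\lambda$. (In the language of \cite{BW1}, $\rho W$ is
primary decomposable, and its codimension at $\lambda$ is the
multiplicity of $\lambda$ as a root of $\rho$.) Any non-zero multiple of
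$\rho$ will then serve as well. The class $\alpha(W)$ is that of the
module
$$
R_W = \{ D \in S : D.\C[z] \subset W \}\ ,
$$
which lies between $\rho A$ and $\rho^{-1}A$.

If $p$ is a polynomial, the function $\gamma = e^{p(z)}$ acts on $E$
through its Taylor expansions at the roots of $\rho$, and so it acts on
$\Gr$. When $\C(z) = \gamma^{-1}W \oplus R_-$, the unique element of
$\gamma^{-1}W$ in $1 + R_-$ is denoted by $\tilde\psi_W(\gamma,z)$. This
is the \emph{reduced Baker function} of $W$. Its values for
$\gamma = e^{tz}$ already determine $W$, since $e^{-tz}W$ is spanned by
the functions $(z + \partial/\partial t)^i\,\tilde\psi_W(e^{tz},z)$ (see
\cite{SW}). By definition, $\beta(X,Y)$ is the point whose reduced Baker
function is
\begin{equation}
\label{baker}
\det \bigl\{ \I - (p'(Y) - X)^{-1}(z - Y)^{-1} \bigr\}\ .
\end{equation}

Now let $M = M(X,Y)$, and put $W(X,Y) = M.1 = M.\C[z]$. Comparison of
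leading terms shows that $L = \C[z] + L \circ x$. So the elements of $L$
are the operators
\begin{equation}
\label{div}
D = g(z) + \bar l\,(z-Y)^{-1}v + l\,\partial
\qquad (g \in \C[z],\ l \in L)\ ,
\end{equation}
and for such a $D$ we have $\bar D = w\,g(Y) + \bar l X$. Hence
\begin{equation}
\label{W}
W(X,Y) = \{\, g(z) + u(z-Y)^{-1}v \ :\ w\,g(Y) + uX = 0 \,\}\ ,
\end{equation}
where $g$ runs over polynomials and $u$ over rows.

\begin{lemma}
\label{Wlem}
The space $W = W(X,Y)$ belongs to $\Gr$, with $\rho = \det(z-Y)$, and
$R_W = M$.
\end{lemma}
\begin{proof}
Since $\rho(Y) = 0$, we have $\rho \in M$; together with \eqref{W}, this
gives $\rho\,\C[z] \subset W \subset \rho^{-1}\C[z]$. Since $S/\rho A$
is a torsion right $\C[z]$-module, so is $T = S/M$. We use the
calculation that underlies Kashiwara's lemma. If
$0 \neq s \in T_\lambda$, and $k$ is least with $s(z-\lambda)^k = 0$,
then $s\partial(z-\lambda)^k = ks(z-\lambda)^{k-1} \neq 0$. Thus
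\begin{equation}
\label{kash}
s\partial \in T_\lambda \quad \text{and} \quad
s\partial(z-\lambda) \neq 0\ .
\end{equation}

By \eqref{div}, $L + \rho^{-1}\C[z] = L\partial + \rho^{-1}\C[z]$. Let
$U$ be the image of this space in $T$, and let $V = L/M$. Then
$U/V \cong \rho^{-1}\C[z]/\C[z]$. So if $\lambda$ is a root of $\rho$ of
multiplicity $n_\lambda$, we have
$$
\dim E_\lambda = \dim U_\lambda = 2n_\lambda\ , \qquad
\dim V_\lambda\partial = \dim V_\lambda = n_\lambda\ .
$$
The natural map $E \to U/V\partial$ is surjective, and by \eqref{div}
its kernel is $W/\rho\,\C[z]$. By \eqref{kash}, it is the direct sum of
maps $E_\lambda \to U_\lambda/V_\lambda\partial$. Their kernels have
dimension $n_\lambda$, so $W \in \Gr$.

Clearly $M \subset R_W$. Also $R_W \subset M + S\partial$, because
$R_W.1 \subset M.1$. Thus $R_W/M$ is a submodule of $T$ contained in
$T\partial$. By \eqref{kash}, no non-zero element of $T\partial$ is
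killed by any $z - \lambda$. Hence $R_W/M = 0$.
\end{proof}

\begin{lemma}
\label{blem}
We have $W(X,Y) = \beta(X,Y)$.
\end{lemma}
\begin{proof}
Put $W = W(X,Y)$, $\gamma = e^{p(z)}$, $B = p'(Y) - X$ and $C = z - Y$.
Conjugation by $\gamma$ preserves leading terms, so
$\gamma^{-1}M\gamma = \Phi_{-p}(M)$ is normalized. By
Proposition~\ref{equiv} and Lemma~\ref{normlem}, it equals $M(-B,Y)$.
Hence $W(-B,Y) = \gamma^{-1}(M.\gamma)$. For $D \in M$, the function
$D.\gamma$ defines an element of $W/\rho\,\C[z] \subset E$, since we may
replace $\gamma$ by a polynomial that agrees with it to high order at
the roots of $\rho$. Thus $W(-B,Y) \subset \gamma^{-1}W$. Equality
holds, because both spaces have dimension $n$ modulo $\rho\,\C[z]$.

If $B$ is invertible, \eqref{W} now shows that $\gamma^{-1}W$ is a
complement to $R_-$, and that
$\tilde\psi_W(\gamma,z) = 1 + wB^{-1}C^{-1}v$. As in \cite{W2}, this is
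another form of \eqref{baker}: since $CB + vw = BC - \I$, we have
$$
1 + wB^{-1}C^{-1}v = \frac{\det(CB + vw)}{\det CB}
= \frac{\det(BC - \I)}{\det CB} = \frac{\det(CB - \I)}{\det CB}\ ,
$$
and the last expression is $\det(\I - B^{-1}C^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th1}--\ref{th3}]
By Lemmas~\ref{Wlem} and~\ref{blem}, $\omega(X,Y)$ is the class of
$M(X,Y)$. So Theorem~\ref{th1} follows from Lemma~\ref{normlem} and
Proposition~\ref{bij}. Theorem~\ref{th2} follows from
Proposition~\ref{equiv} and Dixmier's theorem, and Theorem~\ref{th3}
from Proposition~\ref{transprop}.
\end{proof}

We also recover the results of \cite{CH} and \cite{W2} from which
\cite{BW1} starts. (For another algebraic approach to them, see
\cite{BGK}.)

\begin{proposition}
\label{ab}
The maps $\alpha$ and $\beta$ are both bijective.
\end{proposition}
\begin{proof}
By Theorem~\ref{th1}, it is enough to show that $\alpha$ is injective.
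Any $W \in \Gr$ is spanned by functions $g$ whose image in $E$ lies in a
single $E_\lambda$. For such a $g$, put
$D = g\sum_{j<k}(\lambda - z)^j\partial^j/j!$, with $k$ large. By
Taylor's formula, $D.\pi \equiv \pi(\lambda)\,g$ modulo $\rho\,\C[z]$
for every polynomial $\pi$. So $D \in R_W$, and $D.1 = g$. This shows
that $R_W.1 = W$.

If now $R_W \cong R_{W'}$, then $R_{W'} = hR_W$ for some $h \in \C(z)$,
by the proof of Lemma~\ref{normlem}. Hence $W' = hW$. For sufficiently
divisible $\rho$, the dimensions of the $\lambda$-components of
$W/\rho\,\C[z]$ and $hW/\rho\,\C[z]$ differ by the order of $h$ at
$\lambda$. So $h$ is constant.
\end{proof}

\section{The bispectral involution}
\label{bisp}

An anti-automorphism $\sigma$ of $A$ extends to the quotient field $Q$
of $A$. It acts on $\mathcal{R}$ by sending the class of a fractional
right ideal $M \subset Q$ to that of
$$
\sigma \star M = \{ D \in Q : \sigma(M)\,D \subset A \}\ ,
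$$
and so it acts on $\Gr$ through $\alpha$. The \emph{bispectral
involution} of \cite{W1} is the map of $\Gr$ that interchanges $t$ and
$z$ in $\tilde\psi_W(e^{tz},z)$. As in \cite{BW1}, we relate $b$ to the
formal adjoint $c$, the anti-automorphism with $c(x) = -x$ and
$c(y) = y$.

\begin{lemma}
\label{clem}
We have $c \star M(X,Y) = M(-X^t,Y^t)$.
\end{lemma}
\begin{proof}
Put $M = M(X,Y)$ and $W = W(X,Y)$. For $g,h \in \C(z)$, let
$\langle g,h \rangle$ be the coefficient of $z^{-1}$ in the expansion of
$gh$ at infinity. For this form, $c(D)$ is adjoint to $D$, and
$\C[z]^\perp = \C[z]$. We first repeat an argument from Section~9 of
\cite{BW1}. Since $\rho \in c(M)$, we have $c \star M \subset S$. An
operator $D \in S$ lies in $c \star M$ if and only if $c(M)D$ preserves
$\C[z]$, that is, if and only if
$\langle D.\C[z],\, M.\C[z] \rangle = 0$. Thus $c \star M$ consists of
the operators that map $\C[z]$ into $W^\perp$. By Lemma~\ref{Wlem}, it
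remains to prove that $W^\perp = W(-X^t,Y^t)$.

The pair $(-X^t,Y^t)$ satisfies \eqref{cm} with $(w^t,v^t)$ in place of
$(v,w)$. By \eqref{W}, the space $W(-X^t,Y^t)$ consists of the functions
$h + w(z-Y)^{-1}u'$, where $h$ is a polynomial, $u'$ is a column, and
$h(Y)v = Xu'$. Pairing such a function with an element of \eqref{W}
gives
$$
w\,g(Y)\,u' + u\,h(Y)\,v = -uXu' + uXu' = 0\ .
$$
The form induces a non-degenerate form on $E$, which has dimension $2n$,
and both spaces have dimension $n$ modulo $\rho\,\C[z]$. So each is the
annihilator of the other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
We have $b = \varphi c$, where $\varphi$ is the automorphism
$(x,y) \mapsto (-y,x)$, and therefore $b \star M = \varphi(c \star M)$.
By Proposition~\ref{equiv}, $\varphi$ acts on $\mathcal{C}$ by
$(X,Y) \mapsto (Y,-X)$. By Lemma~\ref{clem}, $b$ then acts by
$(X,Y) \mapsto (Y^t,X^t)$. For $p(z) = tz$, the function \eqref{baker}
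is $\det\{\I - (t-X)^{-1}(z-Y)^{-1}\}$. Transposing the matrix inside
the determinant, we see that this substitution interchanges $t$ and $z$.
\end{proof}

\begin{thebibliography}{BW2}

\bibitem[BGK]{BGK} V. Baranovsky, V. Ginzburg and A. Kuznetsov,
\emph{Wilson's Grassmannian and a noncommutative quadric},
Internat. Math. Res. Notices (2003), no.~21, 1155--1197.

\bibitem[BC1]{BC1} Yu. Berest and O. Chalykh,
\emph{$A_\infty$-modules and Calogero-Moser spaces},
J. Reine Angew. Math. \textbf{607} (2007), 69--112.

\bibitem[BC2]{BC2} Yu. Berest and O. Chalykh,
\emph{Ideals of rings of differential operators on algebraic curves}
(with an appendix by G. Wilson),
J. Pure Appl. Algebra \textbf{216} (2012), 1493--1527.

\bibitem[BCE]{BCE} Yu. Berest, O. Chalykh and F. Eshmatov,
\emph{Recollement of deformed preprojective algebras and the
Calogero-Moser correspondence},
Mosc. Math. J. \textbf{8} (2008), 21--37.

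\bibitem[BW1]{BW1} Yu. Berest and G. Wilson,
\emph{Automorphisms and ideals of the Weyl algebra},
Math. Ann. \textbf{318} (2000), 127--147.

\bibitem[BW2]{BW2} Yu. Berest and G. Wilson,
\emph{Ideal classes of the Weyl algebra and noncommutative projective
geometry} (with an appendix by M. Van den Bergh),
Internat. Math. Res. Notices (2002), no.~26, 1347--1396.

\bibitem[CH]{CH} R. C. Cannings and M. P. Holland,
\emph{Right ideals of rings of differential operators},
J. Algebra \textbf{167} (1994), 116--141.

\bibitem[D]{D} J. Dixmier, \emph{Sur les alg\`ebres de Weyl},
Bull. Soc. Math. France \textbf{96} (1968), 209--242.

\bibitem[F]{F} S. Friedland, \emph{Inverse eigenvalue problems},
Linear Algebra Appl. \textbf{17} (1977), 15--51.

\bibitem[SW]{SW} G. Segal and G. Wilson,
\emph{Loop groups and equations of KdV type},
Publ. Math. IHES \textbf{61} (1985), 5--65.

\bibitem[W1]{W1} G. Wilson,
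\emph{Bispectral commutative ordinary differential operators},
J. Reine Angew. Math. \textbf{442} (1993), 177--204.

\bibitem[W2]{W2} G. Wilson,
\emph{Collisions of Calogero-Moser particles and an adelic Grassmannian}
(with an appendix by I. G. Macdonald),
Invent. Math. \textbf{133} (1998), 1--41.

\end{thebibliography}
\end{document}
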